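\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\bic}{bic}

\title{Tight Quasi-Polynomial Hardness for Densest-$k$-Subgraph\\
with Perfect Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every constant $\delta>0$, telling an $N$-vertex graph with a
$k$-clique from one whose $k$-subgraphs all have density at most $\delta$ takes time
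$N^{(\log N)^{1-o(1)}}$, unless 3SAT has a $2^{n^{1-\Omega(1)}}$-time algorithm. More
generally, for density $2^{-(\log N)^{\theta}}$ with any constant $\theta<1$, the time
needed is $N^{(\log N)^{1-\theta-o(1)}}$. The exponent $1-\theta$ is optimal, since the
algorithm of Feige and Seltser attains it. Braverman, Ko, Rubinstein and Weinstein
obtained the optimal exponent for a constant density close to $1$; for small densities,
Manurangsi's reduction gives the exponent $(1-\theta)/3$. With a randomized reduction,
our bound survives when the clique has size $2^{(\log N)^{1-o(1)}}$ and, in the
soundness case, even subgraphs on $O(\delta^{-1}\log N)$ vertices have density at most
$\delta$.

The main ingredient is an algebraic PCP whose symbols are enlarged by a tensor power of
a lossless condenser. In this PCP a prover who gives many answers to some questions,
and none to others, does strictly worse than an honest prover.
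\end{abstract}

\section{Introduction}

Suppose that a graph on $N$ vertices contains a $k$-clique. Finding the clique is
NP-hard, but one may settle for $k$ vertices that span a $\delta$-fraction of the
possible edges. This paper asks how the cost of that task depends on $\delta$. We study
the decision version, and allow the size of the subgraph to be relaxed as well.

\begin{problem}[Densest $k$-Subgraph with perfect completeness]\label{prob:dks}
Given an $N$-vertex graph $G$ and $k'\le k$, decide whether $G$ has a $k$-clique, or
every set of at least $k'$ vertices has density at most $\delta$.
\end{problem}

The algorithm of Feige and Seltser \cite{FS97} solves this problem in time
\begin{equation}\label{eq:FS}
N^{O(1+\log N/\log(1/\delta))}
\end{equation}
(see Appendix~\ref{app:FS}). Braverman, Ko, Rubinstein and Weinstein \cite{BKRW17}
reduced 3SAT with $n$ clauses to instances of size $2^{\tilde O(\sqrt n)}$ in which
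$\delta$ is a constant close to $1$. They asked whether hardness persists for every
constant $\delta>0$. Manurangsi \cite{Man} showed that it does, even for much smaller
$\delta$, but his instances have size $2^{\tilde\Omega(n^{3/4})}$ already for constant
$\delta$. The resulting bound, about $N^{(\log N)^{1/3}}$, is far from \eqref{eq:FS}.

Both results were first stated under the Exponential Time Hypothesis (ETH), which was
refuted in 2026 by algorithms running in time $2^{O(n\log\log n/\sqrt{\log n})}$; see
\cite{MIT26} for an account. We follow the revised version of \cite{Man} and assume
\emph{Almost-ETH}: for no constant $\gamma>0$ can 3SAT with $n$ clauses be decided in
time $O(2^{n^{1-\gamma}})$. Counting variables in place of clauses gives an equivalent
hypothesis, and both are equivalent to the Satisfiability Hypothesis of Stearns and Hunt
\cite{MIT26}. Under this assumption we match \eqref{eq:FS}.

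\begin{theorem}[Main Result]\label{thm:main}
Fix a real number $\theta<1$ and $0<\eps<\min\{1,1-\theta\}$. Assuming (deterministic)
Almost-ETH, no algorithm running in time $N^{O((\log N)^{1-\theta-\eps})}$ can
distinguish the following two cases, given an $N$-vertex graph $G$ and an integer $k$.
\begin{description}
\item[Completeness] $G$ has a $k$-clique.
\item[Soundness] Every set of at least $k\cdot2^{-(\log N)^{1-\eps}}$ vertices has
density at most $2^{-(\log N)^{\theta}}$.
\end{description}
\end{theorem}

Taking $\theta>0$ small covers every constant $\delta$. The table lists the exponent $c$
in running times of the form $N^{(\log N)^{c\pm o(1)}}$. All lower bounds in it are under
Almost-ETH.

\begin{center}
\begin{tabular}{l|cccc}
density $\delta$ & \cite{BKRW17} & \cite{Man} & Theorem~\ref{thm:main}
 & algorithm \cite{FS97}\\ \hline
a constant close to $1$ & $1$ & $1/3$ & $1$ & $1$\\
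every constant & -- & $1/3$ & $1$ & $1$\\
$2^{-(\log N)^\theta}$, $0<\theta<1$ & -- & $(1-\theta)/3$ & $1-\theta$ & $1-\theta$
\end{tabular}
\end{center}

Behind Theorem~\ref{thm:main} is an unconditional reduction
(Theorem~\ref{thm:reduction}). Up to $n^{o(1)}$ factors in the exponents, it produces a
graph of size $2^{t}$ with soundness density $2^{-t^2/n}$, where \cite{Man} has
$2^{-t^4/n^3}$. In particular, a polynomial-time constant-factor approximation on graphs
with a $k$-clique would decide 3SAT in time $2^{n^{1/2+o(1)}}$. This removes the gap
between the exponents $3/4$ and $1/2$ pointed out in \cite[Section 1.1]{Man}.

For general {\sc Densest $k$-Subgraph}, Khot \cite{Kho06} ruled out a PTAS unless NP has
randomized subexponential algorithms, and recent preprints report NP-hardness for some
constant factor (see \cite{Ras26} and its references). These results do not have perfect
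completeness. In view of \eqref{eq:FS}, one does not expect NP-hardness in our setting.

Our second result moves toward the parameters of {\sc Planted Clique}, where the
soundness graph has no dense subgraphs beyond logarithmic size.

\begin{theorem}[Small subgraphs]\label{thm:small}
Fix $0<\theta<1$ and $0<\eps<1-\theta$. If Almost-ETH holds for bounded-error randomized
algorithms, then no such algorithm running in time $N^{O((\log N)^{1-\theta-\eps})}$ can
distinguish the following two cases for an $N$-vertex graph $G$.
\begin{description}
\item[Completeness] $G$ has a clique of size at least $2^{(\log N)^{1-\eps}}$.
\item[Soundness] Every subgraph on at most $2^{(\log N)^\theta}$ vertices has average
degree less than $\log N$.
\end{description}
\end{theorem}

By averaging, this soundness condition implies, for each constant $\delta>0$ and large
$N$, that every set of at least $1+\delta^{-1}\log N$ vertices has density at most
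$\delta$.

\subsubsection*{Techniques}

Like \cite{BKRW17,Man}, we use a form of birthday repetition \cite{AIM14}. Think of a
PCP proof as a set of \emph{items}, each a pair (position, symbol). A vertex of our graph
\emph{claims} the items seen in several accepting local views, and \emph{denies} a
pseudorandom set of items. Two vertices are adjacent if neither denies what the other
claims. Following \cite{Man}, we bound the density of subgraphs by counting bicliques.
Let $S$ be the set of items claimed by one side of a biclique. A large $S$ is expensive,
because the other side may deny none of it. It therefore suffices to show that, for an
unsatisfiable formula, $S$ contains few accepting views relative to its size.

For an ordinary PCP this is false. The set $S$ can ignore most positions and hold many
symbols at the others, and these symbols combine into a great many views. The same
phenomenon is the central difficulty in \cite{BKRW17}. We remove it by changing the PCP.
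Views are polynomials on axis-parallel planes. The symbol at a point is a linear
fingerprint, obtained by applying the lossless condenser of Guruswami, Umans and Vadhan
\cite{GUV09} along every axis. A short list of views of one plane then has almost as many
distinct fingerprints, at a typical point, as it has members. Consequently $S$ can compete
with an honest proof only if incident points and planes carry lists of nearly equal
length. This forces $S$ to be spread evenly, with one symbol at almost every position,
and then the soundness of the PCP applies.

\subsection{Open problems}

\paragraph{A polynomial gap in size.}
Our ratio $k/k'$ is $2^{(\log N)^{1-o(1)}}$. The $o(1)$ term is larger than in
\cite{BKRW17}, where the ratio is $2^{\Omega(\log N/\log\log N)}$ at density close to
$1$. We were not able to make the ratio polynomial.

\begin{problem}
Prove Theorem~\ref{thm:small} with a clique of size $N^{\Omega(1)}$, or even
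$N^{1-\eps}$.
\end{problem}

\paragraph{Lower-order terms.}
Our reduction loses a factor $2^{O(\sqrt{\log n\log\log n})}$ in the exponents, whereas
the losses in \cite{BKRW17,Man} are polylogarithmic. Almost-ETH does not see this
difference, but a finer hypothesis would.

\begin{problem}
Prove Theorem~\ref{thm:reduction} with $B=(\log n)^{O(1)}$.
\end{problem}

\section{Preliminaries}

The density of a vertex set $A$ is $\den(A)=|E(A)|/\binom{|A|}{2}$. We write $\log$ for
the binary logarithm and $\ln$ for the natural one. The number $n$ of clauses is always
assumed to be sufficiently large.

\subsection{Lossless condensers}

Let $\F$ be a field of size $q$ and characteristic $2$, and let $\cP$ be the space of
polynomials in $\F[X]$ of degree less than $d$. Fix an irreducible $J\in\F[X]$ of degree
$d$ and an integer $s\ge1$. For $y\in\F$ define $T_y\colon\cP\to\F^s$ by
\[
T_y(f)=\Big(\big((f^{2^i}\bmod J)(y)\big)^{1/2^i}\Big)_{i=0,\dots,s-1}.
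\]
Squaring is an automorphism of $\F$, so the roots are well defined and $T_y$ is
$\F$-linear. Coordinate $0$ of $T_y(f)$ is $f(y)$. The following is Theorem 3.3 of
\cite{GUV09} with their parameter $h$ equal to $2$. The roots only rename the output
symbols.

\begin{theorem}[\cite{GUV09}]\label{thm:guv}
If $\Lambda\subseteq\cP$ and $|\Lambda|\le2^s$, then
$\sum_{y\in\F}|T_y(\Lambda)|\ge(q-(d-1)s)\,|\Lambda|$.
\end{theorem}

We need to apply the same map $T_y$ to many polynomials at once.

\begin{lemma}\label{lem:interleave}
Let $W$ be a finite-dimensional vector space over $\F$. If
$\Lambda\subseteq\cP\otimes W$ and $|\Lambda|\le2^s$, then
\[
\E_{y\in\F}\,|(T_y\otimes\id)(\Lambda)|\ge(1-2ds^2/q)\,|\Lambda|.
\]
\end{lemma}

\begin{proof}
For a random linear map $\psi\colon W\to\F^{2s}$, a fixed nonzero tensor lies in the
kernel of $\id\otimes\psi$ with probability at most $q^{-2s}$. Hence $\id\otimes\psi$ is
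injective on $\Lambda$ for some $\psi$. Since $T_y\otimes\psi$ factors through
$T_y\otimes\id$, we may assume that $W=\F^{2s}$. Thus $\Lambda$ is a set of sequences of
$2s$ polynomials, and $T_y$ acts on each entry.

Consider a list of distinct polynomials $f_1,\dots,f_b\in\cP$, with $b\le2^s$ and with
nonnegative, nonincreasing weights. Call $f_j$ \emph{shadowed} if $T_y(f_j)=T_y(f_i)$ for
some $i<j$. By Theorem~\ref{thm:guv}, the expected number of shadowed polynomials among
the first $j$ is at most $(ds/q)j$. The weight vector is a nonnegative combination of
indicators of initial segments. So the expected shadowed weight is at most $ds/q$ times
the total weight.

For each proper prefix of a sequence in $\Lambda$, list the polynomials that can follow
it. Weight each by the number of sequences in $\Lambda$ that continue the prefix in this
way, and sort by decreasing weight. Call a sequence \emph{lost} if one of its entries is
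shadowed in the list of the preceding prefix. Summing over the $2s$ positions, the
expected number of lost sequences is at most $2s(ds/q)|\Lambda|$. Two distinct sequences
that are not lost have different images: at the first position where they differ, their
entries belong to the same list, and the later one is not shadowed.
\end{proof}

\subsection{Polynomials and the PCP Theorem}

A function into $\F^c$ is \emph{low-degree} if each of its $c$ components is a polynomial
of degree less than $d$ in each variable. A \emph{plane} is a subset of $\F^m$ obtained by
fixing all but two coordinates. The notation $(P,x)$ always refers to a uniformly random
plane $P$ and a uniformly random point $x\in P$. Note that $x$ is then uniform in $\F^m$.

\begin{theorem}[PCP on planes]\label{thm:pcp}
Let $\varphi$ be a 3CNF formula with $n$ clauses, and let $m\ge3$. Let $h$ be the least
multiple of $3$ with $h^m\ge3n$, let $d=5h$, and let $|\F|=q\ge10md$. For some
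$c\le3m^2$, one can designate certain low-degree functions $P\to\F^c$ on each plane $P$
as \emph{legal}, with legality decidable in time $q^{O(m)}$, so that the following hold.
\begin{itemize}
\item (Completeness) If $\varphi$ is satisfiable, some low-degree
$\bff\colon\F^m\to\F^c$ is legal on every plane.
\item (Soundness) Suppose that $\varphi$ is unsatisfiable. Let $F\colon\F^m\to\F^c$ be
arbitrary, and let legal functions $f_P$ be given for some of the planes. Then
\[
\Pr_{(P,x)}\big[f_P\text{ is not given, or }f_P(x)\ne F(x)\big]\ge m^{-20}.
\]
\end{itemize}
\end{theorem}

This is assembled from standard tools. A full proof appears in Appendix~\ref{app:pcp}.

\section{Main Proof}

\begin{theorem}[Reduction]\label{thm:reduction}
There is an integer $B=B(n)=2^{O(\sqrt{\log n\log\log n})}$ with the following property.
Given a 3CNF formula $\varphi$ with $n$ clauses and an integer $8\le t\le n/(8B^2)$, one
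can deterministically construct, in time $(N\e^B)^{O(1)}$, an integer $k$ and an
$N$-vertex graph $G$ with $t\le\ln N\le25B^3t$, such that:
\begin{itemize}
\item if $\varphi$ is satisfiable, then $G$ has a $k$-clique;
\item otherwise, every set of at least $k\e^{-t/4}$ vertices has density at most
$\exp\big(-t^2/(12B^2n)\big)$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:reduction}]
Choose a rational $\sigma$ with
\begin{equation}\label{eq:sigma}
\frac1{2-\theta}<\sigma<\frac1{2-\theta-\eps}<1,
\end{equation}
and let $t=\lceil n^\sigma\rceil$. Then $\log N=n^{\sigma+o(1)}$, so
$\e^{-t/4}\le2^{-(\log N)^{1-\eps}}$. Since $2\sigma-1>\sigma\theta$, we also have
$t^2/(12B^2n)=n^{2\sigma-1-o(1)}\ge(\log N)^\theta$. The graph therefore satisfies the
promise of Theorem~\ref{thm:main}. An algorithm as in that theorem would decide $\varphi$
in time $2^{n^{\sigma(2-\theta-\eps)+o(1)}}$, including the construction. By
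\eqref{eq:sigma}, this contradicts Almost-ETH.
\end{proof}

\subsection{Construction}

Set
\[
m=\big\lceil\sqrt{\log n/\log\log n}\,\big\rceil,\qquad
s=\lceil2\log n\rceil+1,\qquad \eps_0=m^{-22}.
\]
Take $h$ and $d$ as in Theorem~\ref{thm:pcp}, and let $q$ be the least power of $2$ with
$q\ge4ds^2/\eps_0$. Apply that theorem to $\varphi$. Let $M=q^m$ be the number of points
and $M'$ the number of planes.

\paragraph{Labels.}
The low-degree functions $\F^m\to\F^c$ form the space $\cP^{\otimes m}\otimes\F^c$.
\begin{itemize}
\item A \emph{point label} is an element of $\Sigma=(\F^s)^{\otimes m}\otimes\F^c$.
\item A \emph{label of a plane} $P$ with free coordinates $i,j$ is an element of the
space $\Sigma_P$ obtained from $\Sigma$ by replacing the $i$-th and $j$-th factors by
$\cP$.
\item For $a\in\Sigma_P$ and $x\in P$, let $a[x]\in\Sigma$ be the result of applying
$T_{x_i}$ and $T_{x_j}$ to these two factors.
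\item For a label of either kind, $\val$ takes coordinate $0$ in each of its factors
$\F^s$. It maps a point label to an element of $\F^c$, and a plane label to a low-degree
function on the plane.
\end{itemize}
Since coordinate $0$ of $T_y$ is evaluation at $y$,
\begin{equation}\label{eq:val}
\val(a[x])=\val(a)(x).
\end{equation}

\paragraph{Items and views.}
The set of \emph{items} is $U=\F^m\times\Sigma$. A \emph{view} is a pair $(P,a)$ such
that $a\in\Sigma_P$ and $\val(a)$ is legal. Its items are the pairs $(x,a[x])$ for
$x\in P$. A set $S\subseteq U$ \emph{contains} a view if it contains all of its items.
Let $\cE$ be the set of views.

Let $B$ be the least integer such that
\[
B\ge\max\big\{M/n,\ 3/\eps_0,\ \ln|U|,\ \ln(M'|\Sigma_P|)\big\}.
\]
We have $h\le2(3n)^{1/m}$ and $q=h(\log n)^{O(1)}$, and each label space has dimension at
most $cd^2s^m$. Hence
\[
B=2^{O(m\log\log n+(\log n)/m)}=2^{O(\sqrt{\log n\log\log n})},\qquad
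n\le M\le Bn,\qquad |U|,|\cE|\le\e^B.
\]
All of these objects, including $J$, can be found by exhaustive search in time
$\e^{O(B)}$.

\begin{claim}\label{cla:honest}
If $\varphi$ is satisfiable, some set $S^*$ of $M$ items contains at least $M'$ views.
\end{claim}

\begin{proof}
Take $\bff$ from Theorem~\ref{thm:pcp}. Let $S^*$ consist of the items
$\big(x,(T_{x_1}\otimes\dots\otimes T_{x_m}\otimes\id)\bff\big)$ for $x\in\F^m$. For a
plane $P$, apply the maps $T_{x_i}$ only in the fixed coordinates of $P$. This gives a
label $a\in\Sigma_P$ with $\val(a)=\bff|_P$, so $(P,a)$ is a view contained in $S^*$.
\end{proof}

If $|\cE|<M'$, then $\varphi$ is unsatisfiable, and we output an edgeless graph with
$N=k=4^t$. From now on we assume that $\mu:=M'/|\cE|\le1$. Note that $\mu\ge\e^{-B}$.

\paragraph{The graph.}
Let
\[
\ell=Bt,\qquad p=\ell/M\le1/(8B),\qquad r=24B\ell,\qquad \rho=(\mu/\e)^\ell.
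\]
The number $|U|$ is a power of $2$ and a multiple of $M$. Identify $U$ with a field, and
fix a subset $U_0$ of size $p|U|$.
\begin{itemize}
\item A vertex is a tuple $v=(w_1,\dots,w_\ell,Q)$, where $w_1,\dots,w_\ell\in\cE$ and
$Q$ is a polynomial of degree less than $r$ over the field $U$.
\item The vertex \emph{claims} the set $C_v$ of all items of $w_1,\dots,w_\ell$. It
\emph{denies} the set $R_v=Q^{-1}(U_0)$.
\item Write $u\sim v$ if $C_u\cap R_v=C_v\cap R_u=\emptyset$; here $u=v$ is allowed. The
edges of $G$ are the pairs of distinct vertices with $u\sim v$.
\item Let $k=\lceil\rho\e^{-t/4}N\rceil$.
\end{itemize}
The number of vertices is $N=|\cE|^\ell|U|^r$, so $t\le\ln N\le B\ell+Br\le25B^3t$. For a
uniformly random vertex $v$, the sets $C_v$ and $R_v$ are independent, and items belong to
$R_v$ with probability $p$ and $r$-wise independently. Write
$z(S)=\Pr_v[R_v\cap S=\emptyset]$. The next estimate is proved in
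Appendix~\ref{app:approx}.

\begin{fact}\label{fact:avoid}
If $|S|\le3BM$, then $\frac12(1-p)^{|S|}\le z(S)\le2(1-p)^{|S|}$.
\end{fact}

\paragraph{Completeness.}
Take $S^*$ from Claim~\ref{cla:honest}, and call $v$ \emph{honest} if $C_v\subseteq S^*$
and $R_v\cap S^*=\emptyset$. Any two honest vertices satisfy $u\sim v$. We have
$(1-p)^M\ge\e^{-\ell-p\ell}\ge\e^{-\ell-t/8}$. As $t\ge8$, the fraction of honest vertices
is at least
\[
\mu^\ell\cdot\tfrac12\e^{-\ell-t/8}\ge\rho\e^{-t/4}.
\]
So $G$ has a $k$-clique.

\section{Soundness}

In Sections~\ref{sec:setup}--\ref{sec:bicliques} we assume that $\varphi$ is
unsatisfiable. Let
\[
D=\lceil2BM/t\rceil\le3B^2n/t,\qquad
\bic=\Pr[u_i\sim v_j\text{ for all }i,j\in[D]],
\]
where $u_1,\dots,u_D,v_1,\dots,v_D$ are independent uniformly random vertices. Both of our
main theorems rest on the following bound.

\begin{theorem}[Soundness]\label{thm:soundness}
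If $\varphi$ is unsatisfiable, then $\bic\le(\e^{-t/2}k/N)^{2D}$.
\end{theorem}

\subsection{Setting up the counting argument}\label{sec:setup}

Fix a nonempty set $S\subseteq U$ with $|S|\le n^2$. Let $\lambda_x$ be the number of
items of $S$ at the point $x$, and let $\lambda_P$ be the number of views on the plane $P$
that $S$ contains. Put
\[
\alpha=\E_x\lambda_x=|S|/M,\qquad\beta=\E_P\lambda_P.
\]
Thus $S$ contains a $\mu\beta$ fraction of all views. For comparison, the set in
Claim~\ref{cla:honest} has $\alpha=1$ and $\beta\ge1$.

\begin{claim}\label{cla:lossless}
For every plane $P$ we have
$\E_{x\in P}\min\{\lambda_x,\lambda_P\}\ge(1-\eps_0)\lambda_P$. In particular,
$(1-\eps_0)\beta\le\alpha$.
\end{claim}

\begin{proof}
Let $\Lambda$ be a set of at most $2^s$ labels $a$ such that $S$ contains the view
$(P,a)$. Apply Lemma~\ref{lem:interleave} to one free coordinate of $P$, and then apply it
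to the image in the other free coordinate. Since $2ds^2/q\le\eps_0/2$, we get
\[
\E_{x\in P}\,|\{a[x]:a\in\Lambda\}|\ge(1-\eps_0/2)^2|\Lambda|\ge(1-\eps_0)|\Lambda|.
\]
The set on the left has size at most $\min\{\lambda_x,|\Lambda|\}$. As
$\lambda_x\le n^2\le2^{s-1}$, the case $|\Lambda|=2^s$ is impossible. Hence
$\lambda_P<2^s$, and we may take $\Lambda$ to consist of all $\lambda_P$ labels.
\end{proof}

\subsection{Consistency violations}

We next show that a set that is nearly as efficient as an honest proof, and not much
larger, has exactly one item at almost every point.

\begin{lemma}\label{lem:even}
If $\alpha\le3/2$ and $\beta\ge(1-\eps_0)\alpha$, then
$\Pr_{(P,x)}[\lambda_x=\lambda_P=1]\ge1-20m\eps_0$.
\end{lemma}

\begin{proof}
By Claim~\ref{cla:lossless},
\begin{equation}\label{eq:close}
\E|\lambda_x-\lambda_P|=\alpha+\beta-2\,\E\min\{\lambda_x,\lambda_P\}
\le\alpha-(1-2\eps_0)\beta\le3\eps_0\alpha.
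\end{equation}
Take independent uniform points $x,x'$, and pass from $x$ to $x'$ by replacing one
coordinate at a time. Let $y,y'$ be the points before and after the $i$-th replacement.
Choose a random plane $P$ containing the line through $y$ in direction $i$. Each of
$(P,y)$ and $(P,y')$ is distributed as $(P,x)$ conditioned on $i$ being free in $P$, an
event of probability $2/m$. The triangle inequality gives
\[
\E|\lambda_y-\lambda_{y'}|\le
m\,\E\big[|\lambda_x-\lambda_P|\cdot\mathbf 1[i\text{ is free in }P]\big].
\]
Each plane has two free coordinates. Summing over $i$, and using convexity and
\eqref{eq:close}, we obtain
\[
\E|\lambda_x-\alpha|\le\E|\lambda_x-\lambda_{x'}|\le6m\eps_0\alpha.
\]
Since $0<\alpha\le3/2$, every nonnegative integer other than $1$ is at distance at least
$\alpha/3$ from $\alpha$. Therefore $\Pr[\lambda_x\ne1]\le18m\eps_0$. Finally,
\eqref{eq:close} gives $\Pr[\lambda_P\ne\lambda_x]\le4.5\eps_0\le2m\eps_0$.
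\end{proof}

\subsection{Constraint violations}

\begin{lemma}\label{lem:profile}
Every nonempty $S\subseteq U$ with $|S|\le n^2$ satisfies
\[
\beta\le\exp\Big(\alpha-1-\frac{\alpha+1}{B}\Big).
\]
\end{lemma}

\begin{proof}
First let $\alpha\le3/2$, and suppose that $\beta\ge(1-\eps_0)\alpha$. If $\lambda_x=1$,
let $F(x)$ be $\val$ of the unique label at $x$; define $F$ arbitrarily elsewhere. If
$\lambda_P=1$, let $f_P=\val(a)$, where $(P,a)$ is the unique view on $P$ contained in
$S$. This function is legal. By \eqref{eq:val}, $f_P(x)=F(x)$ whenever
$\lambda_x=\lambda_P=1$. Since $20m\eps_0<m^{-20}$, Lemma~\ref{lem:even} contradicts the
soundness in Theorem~\ref{thm:pcp}. Hence
\[
\beta<(1-\eps_0)\alpha\le\exp(\alpha-1-\eps_0),
\]
and the bound follows from $(\alpha+1)/B\le\eps_0$.

Now let $\alpha>3/2$. In this range $\ln\alpha\le\alpha-1-\alpha/20$, so
Claim~\ref{cla:lossless} gives
\[
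\beta\le\alpha\e^{2\eps_0}\le\exp(\alpha-1-\alpha/20+2\eps_0).
\]
This suffices because $2\eps_0+(\alpha+1)/B\le2\eps_0\alpha\le\alpha/20$.
\end{proof}

\subsection{Counting bicliques}\label{sec:bicliques}

\begin{proof}[Proof of Theorem~\ref{thm:soundness}]
Let $Z$ be the probability that no $v_j$ denies an item claimed by some $u_i$. The event
with the two sides exchanged has the same probability and is independent of this one.
Hence
\[
\bic=Z^2,\qquad Z=\E\big[z(C)^D\big],\qquad\text{where }C=C_{u_1}\cup\dots\cup C_{u_D}.
\]
We split the expectation according to the value $S$ of $C$, which is never empty.

Suppose that $|S|=j\le3BM$, and note that $3BM\le n^2$. If $C=S$, then $S$ contains all
$D\ell$ independent views chosen by $u_1,\dots,u_D$. This has probability
$(\mu\beta)^{D\ell}$. By Fact~\ref{fact:avoid}, $z(S)\le2\e^{-\ell\alpha}$, where
$\alpha=j/M$. Using Lemma~\ref{lem:profile} and $\ell/B=t$, the contribution of $S$ is at
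most
\[
(\mu\beta)^{D\ell}\,(2\e^{-\ell\alpha})^D\le(2\rho\e^{-t})^D\,\e^{-Dtj/M}
\le(2\rho\e^{-t})^D\,\e^{-2Bj}.
\]
There are at most $\e^{Bj}$ sets of size $j$, and $\sum_{j\ge1}\e^{-Bj}\le1$. So these sets
together contribute at most $(2\rho\e^{-t})^D$.

If $|S|>3BM$, apply Fact~\ref{fact:avoid} to a subset of size $3BM$. This gives
$z(S)\le2\e^{-3B\ell}\le2\rho\e^{-t}$, because $\mu\ge\e^{-B}$. So the large sets also
contribute at most $(2\rho\e^{-t})^D$. As $t\ge8$, we conclude that
\[
Z\le(4\rho\e^{-t})^D\le(\rho\e^{-3t/4})^D\le(\e^{-t/2}k/N)^D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Only the density bound remains. Let $|A|\ge k\e^{-t/4}$, and let
$\omega=\Pr_{u,v\in A}[u\sim v]$. When all vertices are drawn from $A$, two applications
of Jensen's inequality give
\[
\Pr[u_i\sim v_j\text{ for all }i,j]
=\E_{u_1,\dots,u_D}\Pr_v[u_i\sim v\text{ for all }i]^D
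\ge\Big(\E_v\Pr_u[u\sim v]^D\Big)^D\ge\omega^{D^2}.
\]
Thus $(|A|/N)^{2D}\omega^{D^2}\le\bic$, and Theorem~\ref{thm:soundness} yields
$\omega\le\e^{-t/(2D)}$. On the other hand, $\omega\ge(1-1/|A|)\den(A)$. We have
$|A|\ge\rho\e^{-t/2}N\ge\e^{-2\ell}|U|^r\ge n^3$ and $D\le n^2$, so
$1-1/|A|\ge\e^{-t/(4D)}$. Therefore
\[
\den(A)\le\e^{-t/(4D)}\le\exp\big(-t^2/(12B^2n)\big).\qedhere
\]
\end{proof}

\subsection{Small subgraphs}

To prove Theorem~\ref{thm:small} we sample vertices of $G$. Sampling was used in
\cite{CCK17} to turn a bound on the number of bicliques into their absence. We exclude
all small regular bipartite graphs of degree $D$, using two known theorems.

\begin{theorem}[\cite{GT04}]\label{thm:GT}
If $K$ is a $D$-regular bipartite graph with $b$ vertices on each side, and $\Gamma$ is a
graph that may have loops, then the numbers of homomorphisms satisfy
$\hom(K,\Gamma)\le\hom(K_{D,D},\Gamma)^{b/D}$.
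\end{theorem}

\begin{theorem}[\cite{CJMM24}]\label{thm:regular}
There is a constant $C_0\ge2$ such that, for all positive integers $D\le b/2$, every
$b$-vertex graph with average degree at least $C_0D\log(b/D)$ has a $D$-regular subgraph.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Choose $\sigma$ as in \eqref{eq:sigma} and $t=\lceil n^\sigma\rceil$. Draw
$\tilde N=\lceil\e^{t/4}N/k\rceil$ independent uniform vertices $v_1,\dots,v_{\tilde N}$
of $G$. Form a graph $\tilde G$ on $[\tilde N]$ by joining distinct $i,j$ when
$v_i\sim v_j$. Since $k\le2\e^{-\ell}N$, we have $Bt\le\ln\tilde N\le26B^3t$. In
particular, $\log\tilde N=n^{\sigma+o(1)}$.

If $\varphi$ is satisfiable, the expected number of honest samples is at least
$\e^{t/4}$. By a Chernoff bound, with probability $1-o(1)$ they form a clique of size at
least $\e^{t/4}/2\ge2^{(\log\tilde N)^{1-\eps}}$.

Suppose that $\varphi$ is unsatisfiable, and put $b_0=\e^{t/(4D)}$. There are at most
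$b^{Db}$ labeled $D$-regular bipartite graphs with $b$ vertices on each side. Apply
Theorem~\ref{thm:GT} to the graph of the relation $\sim$. It shows that a fixed placement
of one of these graphs in $[\tilde N]$ is present with probability at most $\bic^{b/D}$. By
Theorem~\ref{thm:soundness}, the expected number of copies with $b\le b_0$ is at most
\[
\sum_{1\le b\le b_0}\tilde N^{2b}\,b^{Db}\,(\e^{-t/2}k/N)^{2b}
\le\sum_{b\ge1}(4\e^{-t/4})^b=o(1).
\]
Assume that there is no such copy. A subgraph on $b$ vertices, $2\le b\le b_0$, then has
average degree less than $2C_0D\log b$. Otherwise we would have $b>2D$, and
Theorem~\ref{thm:regular} would apply to a spanning bipartite subgraph containing at least
half of its edges. Finally,
\[
2C_0D\log b_0=O(t)<\log\tilde N,\qquad
\log b_0\ge n^{2\sigma-1-o(1)}\ge(\log\tilde N)^\theta.
\]
In both cases $\tilde G$ satisfies the promise with probability $1-o(1)$. The running time
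calculation is the same as for Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{PCP theorem}\label{app:pcp}

We prove Theorem~\ref{thm:pcp}. The arithmetization by routing follows
\cite{BFLS91,PS94}, the vanishing test is that of \cite{BS08}, and the low-degree test
follows \cite{RS97,BS06}. We repeatedly use the Schwartz--Zippel bound: a nonzero
polynomial in at most $m$ variables, with individual degrees less than $d'$, vanishes on
at most an $md'/q$ fraction of the points. In particular, distinct low-degree functions
agree on at most a $1/10$ fraction of the points.

\paragraph{Routing.}
Fix $H\subseteq\F$ of size $h$. A permutation of $H^m$ is \emph{axial}, with axis $i$, if
it changes no coordinate other than the $i$-th.

\begin{fact}\label{fact:route}
Every permutation $\pi$ of $H^m$ is a composition of $2m-1$ axial permutations, with axes
$1,2,\dots,m,\dots,2,1$.
\end{fact}

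\begin{proof}
The case $m=1$ is trivial. Otherwise, take two copies of $H^{m-1}$, and for each
$x\in H^m$ join $x_{>1}$ in the first to $\pi(x)_{>1}$ in the second. This bipartite
multigraph is $h$-regular, so it has a proper edge coloring $\chi\colon H^m\to H$. Route
\[
x\mapsto(\chi(x),x_{>1})\mapsto(\chi(x),\pi(x)_{>1})\mapsto\pi(x).
\]
The outer steps are permutations with axis $1$. For each color, the middle step is a
permutation of $H^{m-1}$. Apply induction to all colors in parallel.
\end{proof}

Let $\tau$ be axial with axis $i$. For $y\in H$, let $L_{\tau,y}$ be the polynomial with
individual degrees less than $h$ that equals $\mathbf 1[\tau(x)_i=y]$ on $H^m$. Define
\[
(\mathcal R_\tau f)(x)=\sum_{y\in H}L_{\tau,y}(x)\,f(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_m).
\]
Then $\mathcal R_\tau f=f\circ\tau$ on $H^m$. For every $x\in\F^m$, the value
$(\mathcal R_\tau f)(x)$ depends only on the restriction of $f$ to the line through $x$ in
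direction $i$.

\paragraph{Arithmetization.}
By repeating literals and clauses, assume that $\varphi$ has $h^m/3$ clauses of exactly
three literals each. Place the literal occurrences at the points of $H^m$, so that the
three points of each clause differ only in the first coordinate. Let $\kappa$ rotate the
three points of every clause; both $\kappa$ and $\kappa^2$ have axis $1$. Let $\pi$ have
one cycle for each variable, passing through all of its occurrences. Let $b(x)\in\{0,1\}$
be the value of the variable that makes the literal at $x$ true, and extend $b$ to a
polynomial with individual degrees less than $h$.

The formula is satisfiable if and only if some $f\colon H^m\to\F$ satisfies
\begin{equation}\label{eq:arith}
f\circ\pi=f\qquad\text{and}\qquad\prod_{j=0}^2(f-b)(\kappa^jx)=0\quad
\text{for all }x\in H^m.
\end{equation}
Indeed, such an $f$ gives each variable one value, and each clause has a literal made
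true by a value in $\{0,1\}$. Values outside $\{0,1\}$ can be replaced arbitrarily.

Write $\pi=\tau_1\circ\dots\circ\tau_{2m-1}$ using Fact~\ref{fact:route}. The components
of $\bff$ are $f_0,\dots,f_{2m-2}$, together with $g_{j,i}$ for $0\le j<2m$ and $i\in[m]$.
Thus $c\le3m^2$. With the convention $f_{2m-1}=f_0$, put
\begin{align*}
\Phi_0&=(f_0-b)\cdot\mathcal R_\kappa(f_0-b)\cdot\mathcal R_{\kappa^2}(f_0-b),\\
\Phi_j&=f_j-\mathcal R_{\tau_j}f_{j-1} &&(1\le j<2m),\\
\Psi_j&=\Phi_j-\sum_{i=1}^m g_{j,i}\prod_{y\in H}(X_i-y) &&(0\le j<2m).
\end{align*}
Each $\Psi_j$ has an axis such that $\Psi_j(x)$ depends only on the restriction of $\bff$
to the line through $x$ along that axis. Declare a low-degree function on $P$
\emph{legal} if it makes $\Psi_j$ vanish on $P$ for every $j$ whose axis is free in $P$.
This can be checked in time $q^{O(m)}$.

\paragraph{Completeness.}
Take $f$ as in \eqref{eq:arith}. Let $f_j$ be the extension of
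$f\circ\tau_1\circ\dots\circ\tau_j$ with individual degrees less than $h$. Each $\Phi_j$
then vanishes on $H^m$ and has individual degrees less than $5h=d$. Divide it
successively by the polynomials $\prod_{y\in H}(X_i-y)$, and let the $g_{j,i}$ be the
quotients, which are low-degree. The remainder has individual degrees less than $h$ and
vanishes on $H^m$, so it is zero. Hence every $\Psi_j$ is zero.

\paragraph{Soundness.}
For $I\subseteq[m]$, an \emph{$I$-flat} is obtained by fixing the coordinates outside $I$.
Let $\Delta_I$ be the average, over $I$-flats, of the relative distance from $F$ to the
nearest low-degree function on the flat.

\begin{claim}\label{cla:ldt}
If $I$ is partitioned into nonempty sets $I_1,I_2,I_3$, then
$\Delta_I\le10\sum_{j=1}^3\Delta_{I\setminus I_j}$.
\end{claim}

\begin{proof}
Fix an $I$-flat and write it as $Y_1\times Y_2\times Y_3$, where $Y_j=\F^{I_j}$. A
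\emph{slice of type $j$} fixes the $j$-th block. On each slice choose a low-degree
function nearest to $F$. Let $\xi_j$ be the average distance for type $j$, and let
$\xi=\xi_1+\xi_2+\xi_3$. It suffices to show that $F$ is $10\xi$-close to a low-degree
function on this flat. We may assume that $\xi\le1/10$.

Two slices of different types \emph{conflict} if their functions differ on their
intersection. In that case they differ on at least $9/10$ of it. So random slices of
types $i\ne j$ conflict with probability at most $\frac{10}9(\xi_i+\xi_j)\le2\xi$. Call a
slice of type $1$ or $2$ \emph{bad} if it conflicts with at least $2/5$ of the slices of
type $3$, and \emph{good} otherwise. At most a $5\xi$ fraction of each type is bad. If
slices of types $1$ and $2$ conflict, then at least $9/10$ of the slices of type $3$
conflict with one of the two, so one of the two is bad. Thus good slices never conflict.

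At least half of $Y_1$ indexes good slices, and the values on this half determine a
low-degree polynomial on $Y_1$. So this half contains a subset $Y$ such that evaluation on
$Y$ is a bijection from the scalar low-degree polynomials on $Y_1$ to $\F^Y$. Interpolate
the functions of the slices indexed by $Y$ in the first block. This gives a low-degree
function $g$ on the flat. On a good slice of type $2$, the chosen function agrees with $g$
whenever the first block lies in $Y$, and hence everywhere. The distance from $F$ to $g$
is therefore at most $\xi_2+5\xi\le10\xi$.
\end{proof}

For $|I|\ge3$, a partition into three nearly equal parts has
$2\le|I\setminus I_j|\le\frac45|I|$. Iterating Claim~\ref{cla:ldt} gives
\[
\Delta_{[m]}\le30^{\log_{5/4}m}\max_{|I|=2}\Delta_I\le m^{16}\binom m2\zeta,
\]
where $\zeta$ denotes the probability in the soundness part of Theorem~\ref{thm:pcp}.

Let $\bff$ be a low-degree function nearest to $F$. If all the polynomials $\Psi_j$ formed
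from $\bff$ were zero, then $f_0$ would satisfy \eqref{eq:arith}. So some $\Psi_j$ is
nonzero. Its individual degrees are less than $4d$, so it is nonzero on at least half of
$\F^m$. Its axis is free in a $2/m$ fraction of the planes. Hence $\bff|_P$ is illegal for
at least a $1/m$ fraction of the planes. On each of these planes, $f_P$ is either not
given or differs from $\bff$ on at least half of the points. Therefore
\[
\frac1{2m}\le\zeta+\Delta_{[m]}\le m^{18}\zeta,
\]
which gives $\zeta\ge m^{-20}$. \qed

\section{Useful approximations}\label{app:approx}

\begin{proof}[Proof of Fact~\ref{fact:avoid}]
By $r$-wise independence and the Bonferroni inequalities, both $z(S)$ and $(1-p)^{|S|}$
lie between the partial sums of $\sum_i(-1)^i\binom{|S|}{i}p^i$ that end at $i=r-1$ and
$i=r$. Since $p|S|\le3B\ell=r/8$, they differ by at most
\[
\binom{|S|}{r}p^r\le\Big(\frac{\e\,p|S|}{r}\Big)^r\le\e^{-r}=\e^{-24B\ell}.
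\]
This is less than half of $(1-p)^{|S|}$, because
$(1-p)^{|S|}\ge\e^{-2p|S|}\ge\e^{-6B\ell}$.
\end{proof}

\section{The matching algorithm}\label{app:FS}

We recall why the method of \cite{FS97} gives \eqref{eq:FS} for every $0<\delta<1$. Assume
that $k\ge2$, and run the following procedure starting from the whole vertex set. Given a
set $A$, abandon the branch if $|A|<k$, and otherwise accept if $\den(A)>\delta$. In the
remaining case some $v\in A$ has at most $\delta(|A|-1)$ neighbors in $A$. Recurse on
$A\setminus\{v\}$, and on the set consisting of $v$ and its neighbors in $A$.

Every clique in $A$ survives in one of the two branches, so the procedure accepts if $G$
has a $k$-clique. It never accepts in the soundness case. Each path of the recursion has
length at most $N$. A step of the second kind multiplies $|A|-1$ by at most $\delta$, so a
path has at most $1+\log N/\log(1/\delta)$ such steps. This gives \eqref{eq:FS}. For
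$\delta=2^{-(\log N)^\theta}$ the running time is $N^{O((\log N)^{1-\theta})}$, so the
exponent in Theorem~\ref{thm:main} cannot be increased.

\end{document}
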